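\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\E}{\mathbf{E}}

\begin{document}
\title{String Matching with Few Threshold Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of threshold gates needed to decide whether a $k$-bit pattern
occurs in an $n$-bit text is studied, with both strings given as input.
Depth two and $O(n-k+1)$ gates suffice. Golovnev, G\"o\"os, Reichman and
Shinkar asked for an $\Omega(n)$ lower bound, even in depth two, or else
for a circuit of size $o(n)$. We supply both, for different pattern lengths.
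First, if $k\to\infty$ and $k\le n^{1-\epsilon}$, then
$n(\log\log k)^{1+o(1)}/\log k$ gates suffice, and the size remains
$o(n)$ up to $k=n/2^{(\log\log n)^2}$. Secondly, if $k=\Omega(n)$, then
depth two requires $\Omega(n-k+1)$ gates, so the obvious circuit is optimal.
For $k=n/2$ we also prove that $\Omega(\sqrt{n/\log n})$ gates are
required in every depth. The weights are unrestricted throughout.
\end{abstract}

\section{Introduction}

How many neurons does it take to spot a word in a long text, if the word
is not known when the network is built? Two threshold gates can compare
two strings of any length, so two gates for each position of the text are
enough. Does every position need gates of its own? A gate has fixed
weights, and these seem to commit it to one alignment of the pattern with
the text. We show that this intuition is correct for long patterns in
depth two. It fails for shorter patterns in larger depth, because distant
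parts of the text can then share the cost of aligning the pattern.

{\bf Previous Work:}
String matching takes linear time on a sequential machine \cite{KMP77}.
Golovnev, G\"o\"os, Reichman and Shinkar \cite{GGRS19} studied the
corresponding Boolean function $\SM_{n,k}$ in threshold circuits.
They gave the depth-two circuit of size $O(n-k+1)$. For unrestricted
depth they proved the lower bound $\Omega(n\log\log k/(k\log n))$, by way
of communication complexity \cite{Ni93}, and the lower bound
$\Omega(\sqrt{n/k})$ for $k\ge2.1\log n$. They also obtained stronger
bounds for special cases of depth two. The general bounds are almost
linear when $k$ is polylogarithmic, and constant when $k=\Theta(n)$.
Section 1.2 of \cite{GGRS19} poses the problem of proving an $\Omega(n)$
lower bound, even for depth two, or constructing a threshold circuit of
size $o(n)$. We know of no later progress on it.

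{\bf This Work:}
Let $\mu=\min\{k,n/k\}$. We construct a threshold circuit for $\SM_{n,k}$ with
\begin{equation}\label{eq.main}
 n\cdot 2^{O(\log^*k)}\cdot\frac{\log\log k}{\log\mu}
\end{equation}
gates (Theorem~\ref{th.upper}). Thus no $\Omega(n)$ lower bound holds
for, say, $k=\log n$ or $k=\sqrt n$. The circuit first reduces the
problem to $O(n/k)$ long comparisons, each at an offset that depends on the
input. Preparing a shifted copy of the pattern for every comparison
would already take $n$ gates. We prepare fewer copies, and wire them to the
comparisons at random. Whatever the offsets are, the shifts can then be
chosen so that almost all comparisons share their copy with many others.

In the other direction, for $k\ge4\log n$ we prove that depth two
requires $\Omega(\min\{k,n-k+1\})$ gates (Theorem~\ref{th.two}). For
$k=n/2$ this is the requested $\Omega(n)$. The proof counts description
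lengths. Averaged over the alignments, a constant number of bits about the
text then certifies the output of a bottom gate, while certifying an
occurrence takes about $k$ bits. The same tools give the lower bound
$\Omega(\min\{\sqrt{k/\log n},\,n-k+1\})$ in unrestricted depth
(Theorem~\ref{th.any}).

\section{Preliminaries}\label{sect.prel}

{\bf Strings:}
Strings are binary and are indexed from $0$. We write $x[i,j)$ for
$x_i\ldots x_{j-1}$, and $\lcp(u,v)$ for the length of the longest common
prefix of $u$ and $v$. A string $u$ has {\em period} $p$ if $u_i=u_{i+p}$
whenever both are defined. For a text $x$ of length $n$ and a pattern $y$ of
length $k$, we set $\SM_{n,k}(x,y)=1$ iff $y=x[s,s+k)$ for some $s$.
Logarithms are binary, and $\log^*$ is the iterated logarithm.

{\bf Threshold Circuits:}
A {\em threshold gate} outputs $1$ iff $\sum_iw_iz_i\ge\theta$. Here the
$w_i$ and $\theta$ are fixed reals, and the $z_i$ are {\em available} bits,
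that is, inputs, constants, or outputs of earlier gates. The {\em size} of
a circuit is its number of gates; inputs and wires are not counted. In
depth two, all gates except the output gate read inputs only. We allow the
output gate to read inputs as well. A conjunction or disjunction of literals
is a single gate. Hence selecting one of $t$ available $m$-bit words by its
index costs $O(tm)$ gates.

{\bf Batch Operations:}
Suppose we have $O(k)$ records of $O(\log k)$ bits. Ordinary Boolean
circuits of size $k\log^{O(1)}k$ can sort them \cite{Ba68}, scan them from
left to right, or do arithmetic on each. Within the same bound they can
perform $O(k)$ simultaneous lookups in a table of $O(k)$ records: sort
entries and requests together by address, copy in a scan, and sort back.
Given a string of length $O(k)$, the doubling method of \cite{KMR72} uses
$O(\log k)$ sorts to name all substrings whose length is a power of two.
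Substrings of the same length get the same name iff they are equal.
After that, $O(\log k)$ rounds of lookups find the longest common prefix, or
suffix, of each of $O(k)$ pairs of substrings. We call all of these
{\em batch operations}. Each costs $k\log^{O(1)}k$ gates.

{\bf Concentration:}
For $c\in\mathbb{R}^n$, $\epsilon>0$, and $x$ uniform in $\{0,1\}^n$, let
$\kappa(c,\epsilon)=\sup_z\Pr(|c\cdot x-z|\le\epsilon)$. By the
Kolmogorov--Rogozin inequality \cite{Es66}, there is an absolute constant
$C_1\ge1$ such that
\begin{equation}\label{eq.kr}
 \sum_i\min\{1,c_i^2/\epsilon^2\}\le C_1/\kappa(c,\epsilon)^2 .
\end{equation}

\section{Comparing and Shifting}

We need two operations on long strings. Their ingredients are classical:
geometric weights (compare \cite{LM02}), extraction of one binary digit
per gate \cite{Ka61}, and Chinese remaindering (as in \cite{BCH86}).

\begin{lemma}\label{lem.lcp}
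For available strings $u,v$ of fixed lengths at most $m$, the binary digits
of $\lcp(u,v)$ can be computed with $O(\log(m+2))$ gates.
\end{lemma}
\begin{IEEEproof}
Truncate the longer string, and then append $0$ to $u$ and $1$ to $v$.
Let $\mathrm{bit}_j(i)$ be digit $j$ of $i$. In each of the sums
\[
 \sum_i2^{-i}(u_i-v_i),\qquad
 \sum_i(-1)^{\mathrm{bit}_j(i)}2^{-i}(u_i-v_i),
\]
the first nonzero term outweighs all later terms together. So the two signs
differ iff digit $j$ of $\lcp(u,v)$ is $1$.
\end{IEEEproof}

\begin{lemma}\label{lem.shift}
Given $y$ of length $k\ge2$ and the binary digits of $\rho<k$, the string
$y[\rho,k)0^\rho$ can be computed with $k\,2^{O(\log^*k)}$ gates.
\end{lemma}
\begin{IEEEproof}
Let $Z$ be an integer linear form in available bits with $0\le Z<2^m$, and
let $P$ be a fixed positive integer. The digits $q_i$ of $\lfloor Z/P\rfloor$
cost one gate each, since $q_i=1$ iff $Z-P\sum_{j>i}2^jq_j\ge P2^i$.
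The remainder is then a linear form in available bits too. So the digits of
$Z$, or of $Z\bmod P$, cost $O(m)$ gates.

Let $M(m)$ be the cost of multiplying $m$-bit integers $A$ and $B$.
By Chebyshev's bounds there are $t=O(m/\log m)$ distinct primes $p_j=O(m)$
whose product $P$ exceeds $2^{2m}$. The linear form
$A_j=\sum_i\mathrm{bit}_i(A)(2^i\bmod p_j)$ is congruent to $A$ modulo $p_j$,
and for large $m$ it fits in $m'=\lfloor3\log m\rfloor$ digits. Extract these
digits, do the same for $B$, and compute all products $A_jB_j$
recursively. There are constants $0\le e_j<P$ such that
$AB=(\sum_je_jA_jB_j)\bmod P$. The sum is a linear form in the digits of the
products, and has $O(m)$ digits. Therefore
\[
 M(m)\le tM(m')+O(m),\qquad\text{so}\qquad
 M(m)/m=O(M(m')/m'+1).
\]
Iterating gives $M(m)\le m\,2^{O(\log^*m)}$.
Finally, read $y$ as an integer with $y_0$ most significant, multiply it by
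$2^\rho$, and keep the low $k$ digits. Each digit of $2^\rho$ costs one gate.
\end{IEEEproof}

\section{Shared Registers}\label{sect.reg}

\begin{definition}
An {\em extension query} consists of an available string $u$ of fixed
length at most $k$, and an integer $0\le s\le k$ given in binary. Its answer
is $\lcp(u,y[s,k))$. A {\em register} is a copy of the circuit of
Lemma~\ref{lem.shift}, and its {\em color} is its current value of $\rho$.
\end{definition}

\begin{example}
\rm
We can answer a query by building $k+1$ comparisons, one for each value of $s$.
Or we can give the query a register of color $s$, and build one comparison.
In between, a register of color $s\bmod Q$ and about $k/Q$ comparisons
will do. All three methods spend at least $k$ gates on the query. In the third,
however, one register can serve all queries with the same residue that are
wired to it.
\end{example}

The wiring must be fixed before the residues are known. The next lemma
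shows that a sparse wiring is enough.

\begin{lemma}\label{lem.graph}
Let $\ell\ge2$, $L\ge1$ and $Q$ be integers with $\ell^{10L}\le Q\le2^\ell$,
and let $W=Q^2$. There is a bipartite graph with $W$ queries on one side,
$O(W/L)$ registers on the other, and $O(WQ/\ell^2)$ edges, with the following
property. For every coloring of the queries with $Q$ colors, the registers
can be colored so that every query has a neighbor of its own color. Given the
graph, such a coloring can be found in time polynomial in $Q$.
\end{lemma}
\begin{IEEEproof}
The hypothesis implies $10L\le\ell$. Let $R=\lceil W/L\rceil\le2W/L$.
We use two banks of $2R$ registers each.

\begin{claim}\label{cl.first}
The first bank can be wired with at most $8WQ/\ell^2$ edges so that the
following holds. For every colored set $U$ of at least $R$ queries, and every set
of $R$ registers of the bank, one of these registers has $L$ neighbors in $U$
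of the same color.
\end{claim}
\begin{IEEEproof}
Include each edge independently with probability $\pi=L/(Q\ell^2)$. The expected
number of edges is at most $4WQ/\ell^2$, so the edge bound holds with probability
at least $\frac12$.

Fix the colored set $U$ and the $R$ registers. Let
$b=\lfloor Q/(2L^2)\rfloor\ge Q/(4L^2)$. Cut each color class of $U$ into as
many disjoint blocks of size $Lb$ as possible. Fewer than
$QLb\le W/(2L)\le R/2$ queries are left over. Hence there are at least
$R/(2Lb)\ge Q$ blocks. Cut each block into $L$ parts of size $b$. Since
$\pi b\le1$, a given register has a neighbor in a given part with probability
\[
 1-(1-\pi)^b\ge\pi b/2\ge1/(8L\ell^2)\ge\ell^{-3}.
\]
So it has neighbors in all parts of a given block with probability at least
$\ell^{-3L}\ge Q^{-1/2}$. These events are independent for the at least $RQ$
pairs of a register and a block. The probability that none occurs is at most
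$\exp(-R\sqrt Q)\le\exp(-R\ell^5)$. The number of choices of the colored set
and the registers is at most $(Q+1)^W4^R\le\exp(R\ell^2)$. The total probability
of failure is therefore less than $\frac12$.
\end{IEEEproof}

The second bank is a concentrator in the sense of Pinsker \cite{Pi73}.
Every query picks $d=\lceil\log(8WR)\rceil$ of its registers independently at
random. This adds $O(W\ell)=O(WQ/\ell^2)$ edges. The probability that for some
$1\le t\le R$ there are $t$ queries with at most $t$ neighbors in this bank is at most
\[
 \sum_{t=1}^RW^t(2R)^t2^{-dt}\le\sum_{t\ge1}4^{-t}<1 .
\]
Fix a wiring where this does not happen. By Hall's theorem, any $R$ or fewer
queries can be matched to distinct registers of the second bank.

Now let the queries be colored. While at least $R$ of them are unserved,
find an uncolored register of the first bank with $L$ unserved neighbors of one
color. Give it that color, and call these neighbors served. There can be at most
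$W/L\le R$ such steps. So at least $R$ registers of the bank are always uncolored,
and Claim~\ref{cl.first} provides the next one. Serve the remaining queries by a
matching into the second bank. All of this takes polynomial time.
\end{IEEEproof}

For the rest of the construction, let $\ell=\lceil\log k\rceil$. We assume that $k$
exceeds a sufficiently large absolute constant, and that
\begin{equation}\label{eq.range}
 \mu=\min\{k,n/k\}\ge\ell^{C_0}
\end{equation}
for a sufficiently large absolute constant $C_0$.

\begin{theorem}\label{th.query}
Any $O(n/k)$ extension queries can be answered simultaneously by a threshold
circuit of size \eqref{eq.main}.
\end{theorem}
\begin{IEEEproof}
With the graph built in, the algorithm of Lemma~\ref{lem.graph} has a Boolean
circuit of size at most $Q^c$, for an absolute constant $c\ge1$. Let $Q$ be the
largest power of two not exceeding $\mu^{1/(2c)}$, and let
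$L=\lfloor\log Q/(10\log\ell)\rfloor$. By \eqref{eq.range}, we have $L\ge1$ and
$L=\Omega(\log\mu/\log\log k)$. Also $\ell^{10L}\le Q\le2^\ell$ and $W=Q^2\le n/k$.

Divide the queries into $O(n/(kW))$ groups of $W$, filling the last group with
dummies. Each group gets its own copy of the graph and of the registers. The
color of the query $(u,s)$ is $s\bmod Q$. Compute the colors of the registers, and
for every query choose a neighbor of its own color.

Regard the output of each register as followed by constant zeros. For every edge,
and every multiple $q$ of $Q$ with $0\le q\le k$, apply Lemma~\ref{lem.lcp} to the
string $u$ of the query and to the register read from position $q$ onward.
Select the result for the chosen neighbor and for $q=s-(s\bmod Q)$. This compares
$u$ with $y[s,k)00\ldots$, so its minimum with $k-s$ is the answer.

In one group the coloring costs at most $\sqrt k$ gates. The comparisons,
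selections and minima cost
\[
 O(WQ/\ell^2)\cdot O(k/Q)\cdot O(\ell)=O(Wk/\ell)
\]
gates, and the registers cost $(W/L)\,k\,2^{O(\log^*k)}$. Since $L\le\ell$, the
total for all groups is $n\,2^{O(\log^*k)}/L$.
\end{IEEEproof}

\section{A Circuit of Sublinear Size}

It remains to reduce string matching to $O(n/k)$ extension queries. The
reduction cannot afford a gate for every position of the text either. We keep
the assumption \eqref{eq.range}.

\begin{definition}
Let $h=\lfloor k/2\rfloor$, and let $D$ be the power of two with
$k^{0.9}/2<D\le k^{0.9}$. An {\em anchor} is a multiple $a$ of $h$ with
$0\le a\le n-2D$. An {\em offset} at $a$ is an integer $0\le s<h$ with
$0\le a-s\le n-k$. It {\em matches} if $x[a-s,a-s+k)=y$.
\end{definition}

There are $O(n/k)$ anchors. Since $h+2D\le k$, the pattern occurs in the text
iff some offset matches at some anchor.

We process the anchors in groups of $\lceil k/D\rceil$, and allow each group
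$\log^{O(1)}k$ batch operations. There are $O(nk^{-1.1}+1)$ groups, so
by \eqref{eq.range} this costs
\begin{equation}\label{eq.batch}
 (nk^{-0.1}+k)\log^{O(1)}k=O(n/\ell)
\end{equation}
gates in all.

The first step locates a short piece of the text in the pattern. If that piece is
periodic, we follow the period until it breaks, as in \cite{Vi85,GGRS19}.

\begin{lemma}\label{lem.list}
With $O(n/\ell)$ gates we can compute, for every anchor, a list of $O(k^{0.1})$
offsets that contains a matching offset whenever that anchor has one.
\end{lemma}
\begin{IEEEproof}
Fix an anchor $a$, and let $u=x[a,a+2D)$. If $s$ matches, then $u$ occurs in
$y$ at $s$. Call an occurrence of $u$ in $y$ {\em leading} if no other occurrence
starts in the preceding $D$ positions. There are at most $k/D$ leading occurrences.
In both cases below, we omit from the list any number that is not an offset at $a$.

{\bf Case 1:} Suppose $u$ has no period $p$ with $1\le p\le D$. Then every occurrence
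of $u$ in $y$ is leading. We list their positions.

{\bf Case 2:} Suppose the least positive period of $u$ is $p\le D$. The {\em run} of an
occurrence of $u$ is the maximal interval of period $p$ that contains it. Let
$[a-e',a+e)$ be the run of $u$ in the text, cut off at $a-k$ and $a+k$. For every
leading occurrence $t$ in $y$, with run $[\alpha,\beta)$, we list
\[
 \beta-e,\qquad\alpha+e',\qquad
 s^*=\min\{i\ge k-e:\ i\equiv t\pmod p\}.
\]

Suppose $s$ matches. Two occurrences of $u$ at distance at most $D$ overlap in at
least $p$ positions, and so have the same run. Hence the occurrence at $s$ has the
run $[\alpha,\beta)$ of some leading occurrence $t\le s$. If $\beta<k$, then the period
breaks at corresponding places of pattern and text, so $s=\beta-e$. If $\alpha>0$,
then likewise $s=\alpha+e'$.

Otherwise all of $y$ has period $p$. Then $u$ also occurs at $t+((s-t)\bmod p)$, and the
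minimality of $p$ gives $s\equiv t\pmod p$. The match lies inside the run in the text,
so $k-e\le s\le e'$. Thus $0\le k-e\le s^*\le s\le e'$. It follows that $u$ occurs in
$y$ at $s^*$, and that $[a-s^*,a-s^*+k)$ lies inside the run in the text. Two strings of
the same length and with period $p$ are equal if they agree in $p$ consecutive
positions. So $s^*$ matches.

We now count gates. For every $1\le p\le D$, apply Lemma~\ref{lem.lcp} to the text read
rightward from $a$ and from $a+p$, and to the text read leftward from $a-1$ and from
$a+p-1$. In each case stop at the cutoff. This tells whether $p$ is a period of $u$, and
how far that period extends. Selecting the least period gives $p,e,e'$ with $O(D\ell)$
gates per anchor, which is $O(n/\ell)$ in all.

The rest consists of batch operations. The pattern and the strings $u$ of one group
have total length $O(k)$. Name their substrings of length $2D$. Sort the positions of
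$y$ by name and then by position, and mark the leading ones in a scan. Sort the leading
positions into a table. For each $u$, find its name there by binary search, and read the
at most $k/D$ entries with that name. The ends of the run at $t$ come from the longest common
prefix of $y[t,k)$ and $y[t+p,k)$, and the longest common suffix of $y[0,t)$ and
$y[0,t+p)$. So \eqref{eq.batch} applies.
\end{IEEEproof}

Call two offsets {\em compatible} if they are equal or their difference is a period of $y$.
The second step uses Vishkin's duels \cite{Vi85}.

\begin{lemma}\label{lem.duel}
With $O(n/\ell)$ further gates we can prune each list to pairwise compatible offsets,
without removing any offset that matches.
\end{lemma}
\begin{IEEEproof}
Let $s<s'$ be on the list of $a$, and let $\delta=s'-s$ and $i=\lcp(y,y[\delta,k))$.
If the two offsets are not compatible, then $i<k-\delta$. They then predict the different
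bits $y_i$ and $y_{i+\delta}$ at position $z=a-s+i$ of the text.

Selecting $x_z$ directly would cost about $k$ gates, so we test a short interval
instead. Let $G=\lceil\sqrt k\,\rceil$. The {\em grid} consists of the $O(\sqrt k)$ text
positions $a+jG$, $j\in\mathbb{Z}$, within distance $k$ of $a$. Let $z_0$ be the grid
point closest to $z$ among those between $a$ and $z$ inclusive. The interval from $z_0$
to $z$ has at most $G$ positions and lies in $[a-s,a-s+k)$. Test whether the text agrees
there with the prediction of $s$. If it does not, remove $s$. If it does, remove $s'$.
In either case the removed offset does not match. After all incompatible pairs have been
treated, in parallel, the remaining offsets are pairwise compatible.

There are $O(k^{0.2})$ pairs per anchor. Batch operations find $i$, $z_0$, and the predicted
string in the order from $z_0$ to $z$, padded to length $G$. These strings take $O(k^{0.8})$
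lookups per group. Apply Lemma~\ref{lem.lcp} to the predicted string and the text, read
from every grid point in both directions. Select the result for $z_0$ and the direction
of $z$, and compare it with $|z-z_0|+1$. This costs $O(k^{0.7}\ell)$ gates per anchor.
\end{IEEEproof}

Among compatible offsets, the two extreme ones carry all the information. A similar
observation underlies the protocol for a fixed pattern in \cite{GGRS19}.

\begin{theorem}\label{th.upper}
Let $4\le k\le n/2$ and $\mu=\min\{k,n/k\}$. Then $\SM_{n,k}$ has a threshold circuit of size
\[
 n\cdot2^{O(\log^*k)}\cdot\frac{\log\log k}{\log\mu}.
\]
In particular, it has one of size $o(n)$ if $k\to\infty$ and $k\le n/2^{(\log\log n)^2}$.
\end{theorem}
\begin{IEEEproof}
If $k$ is bounded or \eqref{eq.range} fails, then $\log\log k/\log\mu=\Omega(1)$, and the
circuit of size $O(n)$ will do. Otherwise apply Lemmas~\ref{lem.list} and~\ref{lem.duel}.

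Let $s_0$ and $s_1$ be the least and the greatest remaining offset at the anchor $a$.
(If none remains, ask dummy queries and report no match there.) For every remaining offset
$s$, compatibility makes $y[s,k)$ a prefix of $y[s_0,k)$, and $y[0,s)$ a suffix of $y[0,s_1)$.
Let $\lambda=\lcp(x[a,n),y[s_0,k))$, and let $\lambda'$ be the length of the longest common
suffix of $x[0,a)$ and $y[0,s_1)$. Then
\[
 s\text{ matches}\quad\text{iff}\quad k-s\le\lambda\ \text{ and }\ s\le\lambda' .
\]
Only $k$ bits of text on either side of $a$ matter. So $\lambda$ is the answer to an extension
query for $y$, and $\lambda'$ is the answer to one for the reverse of $y$. Two applications of
Theorem~\ref{th.query} give these numbers for all anchors. Testing the inequalities and taking
the disjunction costs $O(k^{0.1}\ell)$ gates per anchor.

In the last range of the theorem, $\log\mu\ge(\log\log k)^2$ for large $k$. The size is then
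at most $n\,2^{O(\log^*k)}/\log\log k=o(n)$.
\end{IEEEproof}

For fixed $\epsilon>0$ and $k\le n^{1-\epsilon}$ we have $\mu\ge k^\epsilon$. As $k\to\infty$,
the size is then $n(\log\log k)^{1+o(1)}/\log k$.

\section{Lower Bounds for Long Patterns}

In this section $n\ge2$ and $4\log n\le k\le n$, and $m=n-k+1$ is the number of alignments.
The text $x$ is uniform in $\{0,1\}^n$. A fixed pattern occurs in it with probability at
most $m2^{-k}$, and $k-\log(2m)\ge k/2$.

Consider a gate with weights $w\in\mathbb{R}^n$ on the text and $v\in\mathbb{R}^k$ on the
pattern. Extend both by zeros to sequences indexed by $\mathbb{Z}$, and let $\tau$ shift a
sequence one place to the right. If $y=x[s,s+k)$, then
\[
 w\cdot x+v\cdot y=c^s\cdot x,\qquad\text{where }c^s=w+\tau^sv .
\]
Suppose this value is farther than $\epsilon$ from the threshold. With $y$ held fixed,
we may then change the text in any way that moves $w\cdot x$ by less than $\epsilon$, and the
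gate will not notice. We therefore ask how many bits it takes to describe $w\cdot x$ to
precision $\epsilon$. Adding up such quantities over the gates is in the spirit of
the pigeonhole method of discrepancy theory \cite{Sp85}.

\begin{definition}
The {\em $\epsilon$-cells} of a linear form $f$ are the sets of texts on which
$\lfloor f(x)/\epsilon\rfloor$ takes a given value. For the gate above, let
\[
 \Phi(\epsilon)=\log\sum_A\sqrt{\Pr(A)},
\]
where $A$ ranges over the $\epsilon$-cells of $w\cdot x$.
\end{definition}

We let $\epsilon$ range over the integer powers of two. For large $\epsilon$ there are at most
two nonempty cells, so $0\le\Phi(\epsilon)\le\frac12$. Halving $\epsilon$ splits each cell in
two, and increases $\Phi$ by an amount between $0$ and $\frac12$. For small $\epsilon$, the form
$w\cdot x$ is constant on each cell; we call such an $\epsilon$ {\em exact}. Always
$\Phi(\epsilon)\le n/2$. If $p_\epsilon(x)$ is the probability of the cell of $x$, then
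\begin{equation}\label{eq.half}
 \E\,p_\epsilon(x)^{-1/2}=2^{\Phi(\epsilon)} .
\end{equation}
By Jensen's inequality, the Shannon entropy of the cell is at most $2\Phi(\epsilon)$.

The next lemma makes precise the sense in which a gate is committed to one alignment.
Its first step is familiar from inverse Littlewood--Offord theory \cite{TV09}.

\begin{lemma}\label{lem.two}
There is an absolute constant $C\ge1$ with the following property. Let $r\ge1$ be an integer
and $0\le s<s'<m$. If $\kappa(c^s,\epsilon)$ and $\kappa(c^{s'},\epsilon)$ are both at least
$2^{-r}$, then
\[
 \Phi(\epsilon)\le Cr\,\min\Bigl\{r+\log\frac n{s'-s},\ \log n\Bigr\}.
\]
\end{lemma}
\begin{IEEEproof}
Let $c$ be either of the two vectors, and let $K=\min\{C_14^r,n\}$. By \eqref{eq.kr},
$\sum_i\min\{1,c_i^2/\epsilon^2\}\le K$. Choose a maximal set of coordinates of $c$ whose subset
sums are pairwise more than $2\epsilon$ apart, and call their values {\em generators}. If there
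are $t$ of them, then fixing the other variables shows $\kappa(c,\epsilon)\le2^{-t}$. So $t\le r$.
By maximality, every $c_i$ is within $2\epsilon$ of a combination of generators with coefficients
in $\{0,\pm1\}$. Round $c_i$ to such a combination if $|c_i|>2\epsilon$, and to $0$ otherwise.
The rounded vector has at most $K$ nonzero entries. The rounding error has Euclidean norm at most
$2\epsilon\sqrt K$.

Let $\delta=s'-s$ and $j=\lceil n/\delta\rceil$. Since $c^s-c^{s'}=\tau^sv-\tau^{s+\delta}v$,
telescoping gives
\[
 c^s-\sum_{i=0}^{j-1}\tau^{i\delta}(c^s-c^{s'})=w+\tau^{s+j\delta}v .
\]
The last term vanishes on $[0,n)$. So on that interval $w$ is a signed sum of $2j+1$ translates of
$c^s$ and $c^{s'}$. Let $B=(2j+1)K$, and separate the rounded vectors from the errors. We obtain
$w\cdot x=U(x)+V(x)$. Here $U(x)$ is a combination of at most $2r$ generators, with integer
coefficients of absolute value at most $B$. Hence it takes at most $(2B+1)^{2r}$ values. The linear
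form $V$ has a coefficient vector of norm at most $2B\epsilon$.

By Hoeffding's inequality, $\Pr(|V-\E V|\ge i\epsilon)\le2\exp(-i^2/(2B^2))$. So the square roots
of the probabilities of the $\epsilon$-cells of $V$ sum to $O(B)$. The value of $U$ and the cell
of $V$ leave at most two possibilities for the cell of $w\cdot x$. Refining a partition cannot
decrease the sum of square roots, and therefore
\[
 2^{\Phi(\epsilon)}\le2\,(2B+1)^{2r}\cdot O(B).
\]
Finally, $\log B$ is both $O(r+\log(n/\delta))$ and $O(\log n)$.
\end{IEEEproof}

\begin{lemma}\label{lem.desc}
Consider a gate that reads inputs only. For each alignment $s$ there is a partition of the texts
such that, whenever $x$ and $x'$ are in the same part, the gate has the same output on
$(x,x[s,s+k))$ and on $(x',x[s,s+k))$. The average over $s$ of the Shannon entropies of these
partitions is $O(n/m)$.
\end{lemma}
\begin{IEEEproof}
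Let $s$ be uniform among the $m$ alignments. We first show that
\begin{equation}\label{eq.avg}
 \E_s\,\kappa(c^s,\epsilon)\le\frac{1+4n\,2^{-\sqrt{\Phi(\epsilon)/(2C)}}}m .
\end{equation}
Let $r=\lfloor\sqrt{\Phi(\epsilon)/(2C)}\rfloor$. If $r=0$, the right-hand side exceeds $1$.
Otherwise $\Phi(\epsilon)\ge2Cr^2$, so by Lemma~\ref{lem.two} any two alignments with
$\kappa\ge2^{-r}$ are at distance at most $n2^{-r}$. There are thus at most $1+n2^{-r}$ of them.
The average is at most $(1+n2^{-r})/m+2^{-r}$, which implies \eqref{eq.avg}.

Let $T\le n/2$ be the integer part of the value of $\Phi$ at an exact $\epsilon$. Since $\Phi$ grows
in steps of at most $\frac12$, there are $\epsilon_0>\cdots>\epsilon_T$ with $\epsilon_T$ exact and
$i\le\Phi(\epsilon_i)<i+1$ for all $i$. Let $\theta$ be the threshold of the gate. The {\em level}
$I=I(x,s)$ is the least $i<T$ with $|c^s\cdot x-\theta|>\epsilon_i$, or $T$ if there is none.
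Describe $x$ by its level and its $\epsilon_I$-cell, and partition the texts by their descriptions.
If $x'$ has the same description as $x$, then either $w\cdot x'=w\cdot x$ or
$|w\cdot x'-w\cdot x|<|c^s\cdot x-\theta|$. So the partition has the required property.

If $I\ge i\ge1$, then $|c^s\cdot x-\theta|\le\epsilon_{i-1}$. Summing \eqref{eq.avg} over $i$ gives
\[
 \E I\le\frac1m\sum_{i=1}^T\Bigl(1+4n\,2^{-\sqrt{(i-1)/(2C)}}\Bigr)=O(n/m).
\]
Write $p=p_{\epsilon_I}(x)$. By \eqref{eq.half},
\[
 \E\bigl[4^{-(I+1)}p^{-1/2}\bigr]\le\sum_i4^{-(i+1)}2^{\Phi(\epsilon_i)}\le1,
\]
so Jensen's inequality gives $\E\log(1/p)\le4(\E I+1)$. Assign the length
$i+1+\log(1/\Pr(A))$ to the description $(i,A)$. These lengths satisfy the Kraft inequality, so for
each $s$ their expectation is at least the entropy of the partition. Averaged over $s$, that
expectation is at most $5(\E I+1)=O(n/m)$.
\end{IEEEproof}

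\begin{theorem}\label{th.two}
Let $4\log n\le k\le n$. Every depth-two threshold circuit for $\SM_{n,k}$ has size
$\Omega(\min\{k,n-k+1\})$. In particular, for $k=\Omega(n)$ the least size in depth two is
$\Theta(n-k+1)$.
\end{theorem}
\begin{IEEEproof}
Suppose there are $g$ gates. For an alignment $s$, write $y(x)=x[s,s+k)$. Describe $x$ by giving,
for every gate other than the output gate, the part of $x$ in Lemma~\ref{lem.desc} and the output
on $(x,y(x))$. For some $s$ this description has entropy $O(gn/m)$. Fix this $s$. Then some set
$A$ of texts with a common description has $\Pr(A)\ge2^{-O(gn/m)}$.

Let $x,x'\in A$, and let $y=y(x)$ and $y'=y(x')$. Every gate other than the output gate has the same
output on all four inputs $(x,y)$, $(x',y)$, $(x,y')$ and $(x',y')$. So the weighted sum $F$ at the
output gate satisfies
\[
 F(x,y')+F(x',y)=F(x,y)+F(x',y').
\]
Both inputs on the right are accepted. Hence so is one on the left: $y$ occurs in $x'$, or $y'$ occurs
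in $x$. By averaging over pairs, there is an $x\in A$ such that $y(x)$ occurs in at least half the texts
of $A$. Therefore $\Pr(A)\le2m2^{-k}\le2^{-k/2}$. It follows that $g=\Omega(km/n)$, and
$km/n\ge\min\{k,m\}/2$. The matching upper bound is the circuit of \cite{GGRS19}.
\end{IEEEproof}

In larger depth, earlier gates can move the threshold of a gate. We pay for this with a union bound.

\begin{theorem}\label{th.any}
Let $4\log n\le k\le n$. Every threshold circuit for $\SM_{n,k}$ has size
$\Omega(\min\{\sqrt{k/\log n},\,n-k+1\})$.
\end{theorem}
\begin{IEEEproof}
Suppose there are $g<m$ gates, and let $r=2g+1$. Call a gate {\em simple} if
$\Phi(\epsilon)\le Cr\log n$ for all $\epsilon$. For a simple gate choose an exact $\epsilon$. For any
other gate choose the largest $\epsilon$ with $\Phi(\epsilon)>Cr\log n$. In both cases
$\Phi(\epsilon)=O(g\log n)$. So the common refinement of the $g$ partitions into cells has entropy
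$O(g^2\log n)$.

By Lemma~\ref{lem.two}, a gate that is not simple has $\kappa(c^s,\epsilon)\ge2^{-r}$ for at most one
alignment. Choose an $s$ where this happens for no such gate, and let $y=x[s,s+k)$. Each gate compares
$c^s\cdot x$ with one of at most $2^g$ numbers, according to the outputs of the earlier gates. With
probability at least $1-g2^g2^{-r}\ge\frac12$, at every gate that is not simple, $c^s\cdot x$ is farther
than $\epsilon$ from all of these numbers. By Markov's inequality, with probability at least $\frac23$
the part $A$ of the common refinement that contains $x$ has $\Pr(A)\ge2^{-O(g^2\log n)}$. Fix an $x$
with both properties.

By induction along the circuit, every gate has the same output on $(x',y)$ as on $(x,y)$, for all
$x'\in A$. So $y$ occurs in every text of $A$, and $\Pr(A)\le m2^{-k}\le2^{-k/2}$. Hence
$g^2\log n=\Omega(k)$.
\end{IEEEproof}

\begin{remark}
\rm
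Use Theorem~\ref{th.any} for $k\ge n^{2/3}$, and the first bound of \cite{GGRS19} for smaller $k$.
Then $n^{1/3-o(1)}$ gates are necessary for every pattern length $4\le k\le n/2$.
\end{remark}

\section{Conclusion}

Threshold circuits can do string matching with asymptotically fewer gates than there are alignments.
This holds for every unbounded pattern length up to $n/2^{(\log\log n)^2}$. For patterns of linear
length, depth two needs a constant number of gates per alignment, as in the obvious circuit.
These results provide both alternatives in the question of \cite{GGRS19}.

They concern different ranges of $k$, and they do not determine the complexity for all $k$. The
sublinear circuit has unbounded depth and large weights, and it gives no saving for bounded $k$ or for
$k=\Theta(n)$. In unrestricted depth, the least size for $k=n/2$ now lies between
$\Omega(\sqrt{n/\log n})$ and $O(n)$.

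\end{document}
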